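\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\mk}{\Bbbk}
\newcommand{\lra}{\longrightarrow}
\newcommand{\ad}{\mathrm{ad}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\Sym}{Sym}

\title[A Steinberg section for products]{A Steinberg section for products and the Deligne--Simpson problem over non-closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a quasi-split, simply connected, absolutely simple group over an infinite field and let $\chi$ be its adjoint quotient map. We construct a section, defined over the ground field, of the map $(X,Y)\mapsto(\chi(X),\chi(Y),\chi(XY))$, assuming that the Coxeter number is at least $5$ and that $G$ is not an odd unitary group. It follows that the Deligne--Simpson problem for regular conjugacy classes has a rational solution, with no hypothesis on the eigenvalues.
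\end{abstract}

\maketitle

\section{Introduction}
One consequence of the cross section of Steinberg \cite{St65} is that, in a split simply connected group over a field $\mk$, a regular conjugacy class defined over $\mk$ contains a rational point. Here we ask whether rational points can be chosen in three such classes so that their product is $1$. This is the Deligne--Simpson problem for regular classes, posed over $\mk$ and with no requirement of irreducibility.

Over the complex numbers the problem goes back to \cite{Si}. Over finite fields one can use characters, see \cite{Gow} for regular semisimple classes and \cite{KNP} for the corresponding character varieties. Over an arbitrary field the known solutions need eigenvalues in $\mk$. By the theorems of Sourour \cite{So} and of Ellers and Gordeev \cite{EG,CEG}, the product of two \emph{split} regular semisimple classes contains every non central element. For $GL(n)$, Lev \cite{Lev} showed that it is enough that one of the two classes be split. For general classes there are covering theorems with a larger number of factors, see \cite{Lev,GS} and their use in \cite{HLS}. As far as we know, the case of three arbitrary regular classes has remained open, already over $\mathbb Q$. The answer can be negative: if $X,Y\in SL(2,\mathbb R)$, then $X$, $Y$ and $XY$ cannot all have trace zero, since $SL(2,\mathbb R)$ does not contain the quaternion group.

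Let $\mk$ be an infinite field of any characteristic and let $G$ be a quasi-split, simply connected, absolutely simple group over $\mk$. Throughout the paper we assume that $G$ is not a unitary group in an odd number of variables. Let $h$ be the Coxeter number and let $\chi:G\to Q=G/\!/Ad(G)$ be the quotient map. We prove, in Theorems \ref{teo:even} and \ref{teo:SL}, that if $h\geq5$ the map
$$
\chi^{(3)}:G\times G\lra Q^3,\qquad (X,Y)\longmapsto\big(\chi(X),\chi(Y),\chi(XY)\big),
$$
has a section defined over $\mk$ on the whole of $Q^3$. Thus the problem always has a solution, and the solution is given by polynomials in the invariants of the three classes. The condition $h\geq 5$ holds for all the exceptional groups. Besides $A_1$, where the statement is false, it leaves out the types $A_2$, $A_3$ and $B_2$. We do not decide these cases, nor that of the odd unitary groups.

In Section 2 we treat the groups with $h$ even. We project the roots to the Coxeter plane and order them by the length of their projection. Inside a quarter of the plane a commutator always increases this length, and this allows us to put our equations in triangular form. The Coxeter number is odd only in type $A$, and in Section 3 we give for $SL(n)$, $n\geq5$, a different and elementary construction, in which the equations are linear. In the last section we apply the result to products of any number of classes and to representations of surface groups.

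\section{A version of the Steinberg section for products}
Choose a maximal torus $T$ and a Borel subgroup $B\supset T$, both defined over $\mk$. Let $\Phi$ be the root system, $\alpha_1,\dots,\alpha_r$ the simple roots and $s_1,\dots,s_r$ the simple reflections. We write $G_\ad$ and $T_\ad$ for the adjoint group and its maximal torus. Computations with single root subgroups are made over an algebraic closure of $\mk$.

\subsection{The Coxeter plane}
Divide the nodes of the Dynkin diagram into two sets $I_1$, $I_2$, neither of which contains two adjacent nodes. By our assumption on $G$ these sets are stable under the Galois group. Set
$$
\sigma_1=\prod_{i\in I_1}s_i,\qquad \sigma_2=\prod_{i\in I_2}s_i,\qquad c=\sigma_1\sigma_2,\qquad \theta=\pi/h,\qquad \varepsilon=e^{\sqrt{-1}\,\theta}.
$$
We recall some well known facts, see \cite{St59} and \cite[V.6, VI.1.11]{Bou}. Every orbit of $c$ in $\Phi$ contains exactly one of the roots $\alpha_i$, $i\in I_1$, and $-\alpha_i$, $i\in I_2$. The map $1-c$ sends the weight lattice isomorphically onto the root lattice. There are positive numbers $\mu_i$, unique up to a common factor, such that
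\begin{equation}\label{eq:PF}
\sum_{j\neq i}|\langle\alpha_i,\check\alpha_j\rangle|\,\mu_j=2\mu_i\cos\theta .
\end{equation}

Define a real linear map $\zeta$ from the span of $\Phi$ to $\mathbb C$ by $\zeta(\alpha_i)=\mu_i\varepsilon$ for $i\in I_1$ and $\zeta(\alpha_i)=-\mu_i$ for $i\in I_2$. By \eqref{eq:PF} we have $\zeta\circ\sigma_1=-\varepsilon^2\bar\zeta$ and $\zeta\circ\sigma_2=-\bar\zeta$, hence $\zeta\circ c=\varepsilon^2\zeta$. So for every root $\beta$ we can write
$$
\zeta(\beta)=\mu(\beta)\,\varepsilon^j,
$$
where $j$ is an integer and $\mu(\beta)$ is one of the $\mu_i$. We call $\mu(\beta)$ the \emph{mass} of $\beta$. The name, and the practice of reading a sum of roots as a triangle of masses, come from affine Toda theory, see \cite{Do}. For $j\in\mathbb Z$, the \emph{layer} $\Phi_j$ is the set of roots $\beta$ with $\zeta(\beta)=\mu(\beta)\varepsilon^j$. We have
$$
c\,\Phi_j=\Phi_{j+2},\qquad \Phi_{j+h}=-\Phi_j .
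$$
The set $\Phi_1\cup\dots\cup\Phi_h$ is the set of positive roots and $\Phi_1\cup\Phi_h$ is its base. Applying $\sigma_1$ and $\sigma_2$, we see that any $h$ consecutive layers form a positive system whose base is the union of the first and the last.

Let $U_j$ be the product of the root subgroups of $\Phi_j$ and, for $0\leq j-i<h$, set $U[i,j]=U_iU_{i+1}\cdots U_j$. This is a unipotent subgroup defined over $\mk$ and, as a variety, it is the product of its root subgroups in any order. The commutator of $U_i$ and $U_j$ involves only layers strictly between $i$ and $j$. In particular $U[j,j+1]$ is a vector group of dimension $r$.

The torus $T$ is quasi-trivial, so $c$ has a representative $n\in N_G(T)(\mk)$. We have $nU_jn^{-1}=U_{j+2}$. The set $U[1,2]\,n$ is a Steinberg section.

\begin{theorem}[\cite{St65}, Theorems 7.9 and 8.1]\label{teo:St}
The map $\chi:U[1,2]\,n\to Q$ is an isomorphism. An element of $G$ is regular if and only if $d\chi$ is surjective at that element.
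\end{theorem}

We denote the inverse isomorphism by $St:Q\to G$.

\begin{definition}
Let $R$ be a commutative $\mk$-algebra. We say that $X\in G(R)$ is a \emph{Steinberg element} if it is conjugate to $St(\chi(X))$ under $G_\ad(R)$.
\end{definition}

A Steinberg element is regular at every point. We shall use the freedom to multiply the section by an element of $T$, as in \cite[Proposition 2.5]{DM}, in the following form.

\begin{lemma}\label{lem:sections}
Let $n'\in N_G(T)(\mk)$ be any representative of $c$ and let $j\in\mathbb Z$. Then $\chi:U[j,j+1]\,n'\to Q$ is an isomorphism and the points of $U[j,j+1]\,n'$ are Steinberg elements. The inverse of a Steinberg element is a Steinberg element.
\end{lemma}

\begin{proof}
The map $\tau\mapsto\tau\,c(\tau)^{-1}$ is an isomorphism from $T_\ad$ to $T$. Hence $n'$ is conjugate to $n$ under $T_\ad(\mk)$ and we may assume $n'=n$. If $u\in U_j$ and $v\in U_{j+1}$, then $u^{-1}(uvn)u=v(nun^{-1})n$. This gives an isomorphism, by conjugation, from $U[j,j+1]\,n$ to $U[j+1,j+2]\,n$, and the first statement follows. Finally, if $u\in U[1,2]$, then $(un)^{-1}$ is conjugate to $u^{-1}n^{-1}$. A rational representative of $\sigma_1$ conjugates this element into $U[h,h+1]\,n'$ for some $n'$, since $\sigma_1c^{-1}\sigma_1=c$.
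\end{proof}

\subsection{Masses and commutators}
For the rest of this section we assume that
$$
h=2m,\qquad m\geq3 .
$$
Two layers at distance $m$ then form a right angle in the plane.

In the types $A_{2m-1}$ and $C_m$ we can take $\mu_i=\sin i\theta$. The smallest mass is $\sin\theta$ and the two largest are $\cos\theta$ and $1$. In these types we choose the names of $I_1$ and $I_2$ so that the roots of mass $1$ lie in the layers $\Phi_j$ with $j\equiv m \pmod 2$. Those of mass $\cos\theta$ then lie in the other layers.

In all the other types the ratio $\varrho$ of the largest mass to the smallest satisfies
\begin{equation}\label{eq:ratio}
\varrho\,\sin\theta<1 .
\end{equation}
Indeed in the types $B_m$ and $D_{m+1}$ the masses are $1/2$ and $\sin i\theta$, $1\leq i<m$, so $\varrho=\cot\theta$. For the exceptional types, solving \eqref{eq:PF} we get
$$
\begin{array}{c|cccc}
 &G_2&F_4,\ E_6&E_7&E_8\\ \hline
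\varrho&\sqrt3&1+\sqrt3&3.70\ldots&4.78\ldots\\
1/\sin\theta&2&3.86\ldots&5.75\ldots&9.56\ldots
\end{array}
$$

\begin{lemma}\label{lem:mass}
Let $\alpha\in\Phi_i$, $\beta\in\Phi_j$ and let $\gamma=a\alpha+b\beta$ be a root, with $a,b$ positive integers.
\begin{enumerate}
\item If $|i-j|\leq m$, then $\mu(\gamma)^2\geq a^2\mu(\alpha)^2+b^2\mu(\beta)^2$, with strict inequality if $|i-j|<m$.
\item If $|i-j|=m+1$, then $\gamma$ lies in a layer between $i$ and $j$, at a distance $d$ from $j$ with $1\leq d\leq m$, and
\begin{equation}\label{eq:triangle}
\mu(\gamma)\cos\big((d-1)\theta\big)=b\,\mu(\beta)\cos\theta .
\end{equation}
Hence $\mu(\gamma)>\mu(\beta)$ unless $b=1$ and $d\leq2$. If $b=1$ and $d=2$, then $\mu(\gamma)=\mu(\beta)$. If $b=d=1$, then $\Phi$ is of type $A$ or $C$, $\mu(\beta)=1$ and $\mu(\gamma)=\cos\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement is the law of cosines. Equation \eqref{eq:triangle} is obtained by taking the component of $\zeta(\gamma)=a\zeta(\alpha)+b\zeta(\beta)$ orthogonal to $\zeta(\alpha)$. The comparison of $\mu(\gamma)$ with $\mu(\beta)$ follows, since $2\cos\theta>1$. If $b=d=1$, the component parallel to $\zeta(\alpha)$ gives $a\mu(\alpha)=\mu(\beta)\sin\theta$. By \eqref{eq:ratio} we are then in type $A$ or $C$, where $\mu(\alpha)\geq\sin\theta$ forces $\mu(\beta)=1$.
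\end{proof}

\subsection{Normal forms in a quarter of the plane}
We set
$$
S=U[m,m+1],\quad E=U[m-1,m+2],\quad N_1=U[2,m+2],\quad N_2=U[m-1,h-1].
$$
Since $m\geq3$ we have $S\subset E\subset N_1\cap N_2$. We often write the group law of $S$ additively.

In this subsection $n$ is any rational representative of $c$ and $N=U[i,i+m]$ is one of the groups $N_1$, $N_2$. For $u\in N$, let $\nu_n(u)$ be the unique element of $S$ such that $\chi(\nu_n(u)\,n)=\chi(un)$. If $v$ lies in a root subgroup of $N$, let $\pi_n(v)=n^lvn^{-l}$, where $l$ is the integer which moves the index of its layer to $m$ or $m+1$. The map $\pi_n$ preserves masses.

Given a mass $M$, let $N_{\geq M}$ and $N_{>M}$ be the products of the root subgroups of $N$ of mass $\geq M$ and $>M$. By Lemma \ref{lem:mass}(1) and the Chevalley commutator formula they are normal subgroups, and $N_M=N_{\geq M}/N_{>M}$ is central in $N/N_{>M}$. The group $N_M$ is the direct sum of the root subgroups of mass $M$. We use the same notation for $S$ and $E$, and we extend $\pi_n$ to a linear map $N_M\to S_M$.

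\begin{lemma}\label{lem:normal}
\begin{enumerate}
\item There is a morphism $g:N\to U[i,i+m-2]$, defined over $\mk$, such that $g(u)^{-1}\,un\,g(u)=\nu_n(u)\,n$.
\item If $z\in N_{\geq M}$ has class $\bar z\in N_M$ and $u\in N$, then
$$
\nu_n(zu)\equiv\nu_n(u)+\pi_n(\bar z)\pmod{S_{>M}} .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use the usual reduction by successive conjugations, compare \cite{St65,HL}. Let $u\in U[j,l]$ with $j\leq m<l$. If $j<m$, write $u=u_1u_2$ with $u_1\in U_j$ and $u_2\in U[j+1,l]$. Conjugating $un$ by $u_1^{-1}$ we obtain $u_2(nu_1n^{-1})\,n\in U[j+1,l]\,n$. If $l>m+1$, write $u=u_2u_1$ with $u_1\in U_l$ and $u_2\in U[j,l-1]$. Conjugating $un$ by $n^{-1}u_1n\in U_{l-2}$ we obtain $(n^{-1}u_1n)u_2\,n\in U[j,l-1]\,n$. Repeating these two steps we get (1).

To prove (2), conjugate $zun$ by $g(u)^{-1}$. This does not change $\bar z$, so we may assume that $u=s\in S$. We now apply the two steps to $z$. In the first we write $z=z_1z_2$ and we pass from $zs$ to $z_2\,s\,(nz_1n^{-1})$. In the second we write $s^{-1}zs=z_2z_1$ and we pass to $(n^{-1}z_1n)\,s\,z_2$. In both cases $z_1,z_2\in N_{\geq M}$. Since $N_M$ is central in $N/N_{>M}$, the new element has the form $z's$, with $z'\in N_{\geq M}$ supported on fewer layers and $\pi_n(\bar z')=\pi_n(\bar z)$. At the end $z'\in S$, and the claim follows.
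\end{proof}

We need to know what happens when $z$ is also conjugated by an element of $U_1$ or of $U_h$. These groups lie one layer outside $N_1$ and $N_2$ respectively. Because of the last case of Lemma \ref{lem:mass}, in the types $A$ and $C$ the two largest masses have to be treated together. So we call \emph{level} a set $\Lambda$ consisting of a single mass, except that in the types $A$ and $C$ the two masses $\cos\theta$ and $1$ form one level. The levels are totally ordered, and the groups $E_{\geq\Lambda}$, $E_{>\Lambda}$, $S_{>\Lambda}$, $E_\Lambda$, $S_\Lambda$ are defined as above.

By Lemma \ref{lem:mass}(1), the group $Z=E_{\geq\cos\theta}$ of the types $A$ and $C$ is abelian. So in all cases $E_\Lambda$ is the direct sum of the root subgroups of $E$ of level $\Lambda$. It contains $S_\Lambda$, and $\pi_n$ is a linear projection of $E_\Lambda$ onto $S_\Lambda$. We call \emph{outer} the coordinates on $E_\Lambda$ belonging to the layers $m-1$ and $m+2$.

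\begin{lemma}\label{lem:levels}
Let $x\in U_1$, $y\in U_h$ and let $\Lambda$ be a level. There are linear automorphisms $\bar x$, $\bar y$ of $E_\Lambda$, depending only on $x$ and $y$, which do not change the outer coordinates and have the following property. For every representative $n$ of $c$ and all $z\in E_{\geq\Lambda}$, $e\in E$, $p\in N_1$, $q\in U[m+1,h-2]$, we have, modulo $S_{>\Lambda}$,
\begin{align*}
\nu_n(x^{-1}zex\,p)&\equiv\nu_n(x^{-1}ex\,p)+\pi_n(\bar x\bar z),\\
\nu_n(q\,yzey^{-1})&\equiv\nu_n(q\,yey^{-1})+\pi_n(\bar y\bar z).
\end{align*}
\end{lemma}

\begin{proof}
Notice that $x$ normalizes $N_1$ and $y$ normalizes $N_2$, so the formulas make sense.

Suppose first that $\Lambda=\{M\}$. In the types $A$ and $C$ this means that $M<\cos\theta$. By Lemma \ref{lem:mass}, each root subgroup of $U_1$ normalizes $(N_1)_{\geq M}$ and $(N_1)_{>M}$. Its action on $(N_1)_M$ comes only from the case $b=1$, $d=2$ of that Lemma. So it adds to the coordinates of the layer $m$ linear combinations of those of the layer $m+2$, and it changes nothing else. In particular it preserves $E_M\subset(N_1)_M$. In the same way, $U_h$ acts on $(N_2)_M$ by adding to the coordinates of the layer $m+1$ linear combinations of those of the layer $m-1$. This defines $\bar x$ and $\bar y$. Since $q\in N_2$ acts trivially on $(N_2)_M$, both formulas follow from Lemma \ref{lem:normal}(2).

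Suppose now that we are in type $A$ or $C$ and that $E_\Lambda=Z$. The roots of $Z$ have mass $\cos\theta$ in the layers $m\pm1$ and mass $1$ in the layers $m$ and $m+2$. Every root has mass between $\sin\theta$ and $1$. By Lemma \ref{lem:mass}(1), a root subgroup of $Z$ commutes with all the layers at distance less than $m$, and also with those at distance $m$ if its mass is $1$. Hence $U[2,h-2]$ centralizes $Z$.

Let us list the roots $\gamma=a\alpha+b\beta$, with $\beta$ a root of $Z$ and $\alpha\in\Phi_1\cup\Phi_h$, which are not excluded by this remark.
\begin{itemize}
\item If $\alpha\in\Phi_1$ and $\beta\in\Phi_{m+1}$, Lemma \ref{lem:mass}(1) gives $a=b=1$ and $\mu(\alpha)=\sin\theta$. So $\gamma$ has mass $1$ and lies in $\Phi_m$.
\item If $\alpha\in\Phi_1$ and $\beta\in\Phi_{m+2}$, Lemma \ref{lem:mass}(2) gives $b=1$ and $d\leq2$. So $\gamma$ has mass $\cos\theta$ and lies in $\Phi_{m+1}$, or has mass $1$ and lies in $\Phi_m$.
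\item If $\alpha\in\Phi_h$ and $\beta\in\Phi_{m-1}$, the right side of \eqref{eq:triangle} is $b\cos^2\theta$. Since $2\cos^2\theta>1$ and $\cos^2\theta>\cos2\theta$, we get $b=1$ and $d\leq2$. The case $d=1$ is excluded because $\mu(\beta)\neq1$. So $\gamma$ has mass $\cos\theta$ and lies in $\Phi_{m+1}$.
\end{itemize}
Thus $x$ and $y$ normalize $Z$, act linearly on it and do not change the outer coordinates.

Finally $q$ and $S$ lie in $U[2,h-2]$, and so does the element $g(u)$ of Lemma \ref{lem:normal}, for $u$ in $N_1$ or in $N_2$. They all commute with $Z$. The proof of Lemma \ref{lem:normal}(2) therefore gives $\nu_n(zu)=\nu_n(u)+\pi_n(z)$ for $z\in Z$, and the two formulas follow.
\end{proof}

We can now show that one element of $E$ is enough to prescribe two conjugacy classes at the same time.

\begin{proposition}\label{prp:two}
Fix $n$, $x\in U_1(\mk)$ and $y\in U_h(\mk)$. There exists $t\in T(\mk)$ such that, setting $P=N_1\times U[m+1,h-2]$, the map
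$$
E\times P\lra S\times S\times P,\qquad
(e,p,q)\longmapsto\big(\nu_n(x^{-1}ex\,p),\ \nu_{nt}(q\,yey^{-1}),\ p,\ q\big)
$$
is an isomorphism.
\end{proposition}

\begin{proof}
Write $e$ as a product of factors $e_\Lambda$, one for each level, with the highest level on the left. By Lemma \ref{lem:levels}, the component of level $\Lambda$ of the image in $S\times S$ is the sum of
$$
L_\Lambda(e_\Lambda)=\big(\pi_n(\bar xe_\Lambda),\ \pi_{nt}(\bar ye_\Lambda)\big)
$$
and of a polynomial in $p$, $q$ and the factors of lower level. Our map is thus triangular, and we only have to make the linear maps $L_\Lambda:E_\Lambda\to S_\Lambda\oplus S_\Lambda$ invertible. The two spaces have the same dimension. Since $T$ is a rational variety and $\mk$ is infinite, it is enough to see that $\det L_\Lambda$ is a nonzero function of $t$.

Let $\delta$ be a root of $S_\Lambda$. If $\delta\in\Phi_{m+1}$, set $\delta'=c^{-1}\delta$ and $\xi_\delta=\delta'$. If $\delta\in\Phi_m$, set $\delta'=c\delta$ and $\xi_\delta=-\delta$. The roots $\delta'$ index the outer coordinates. Since $\bar y$ does not change these coordinates, the $\delta$-coordinate of $\pi_{nt}(\bar yz)$ has the form
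$$
\kappa_\delta\,\xi_\delta(t)\,z_{\delta'}+f_\delta(z),
$$
where the constant $\kappa_\delta\neq0$ and the linear form $f_\delta$ do not depend on $t$. The characters $\xi_\delta$ are linearly independent, being distinct elements of the base $\Phi_{m-h}\cup\Phi_{m-1}$. Expand $\det L_\Lambda$ as a polynomial in the $\xi_\delta(t)$. The coefficient of $\prod_\delta\xi_\delta(t)$ is $\pm\prod_\delta\kappa_\delta$ times the determinant of the restriction of $\pi_n\bar x$ to the subspace where the outer coordinates vanish. This subspace is $S_\Lambda$. It is preserved by $\bar x$ and $\pi_n$ is the identity on it, so the coefficient is not zero.
\end{proof}

\subsection{Construction of the section}
The third class will be prescribed by the following Lemma. Its point is that the two extreme factors $x_0$ and $y$ do not vary with the class.

\begin{lemma}\label{lem:third}
Let $x_0\in U_{-1}(\mk)$ and $y\in U_h(\mk)$ have all their coordinates different from zero, and let $t\in T(\mk)$. There is a morphism $w:Q\to U[1,h-2]$, defined over $\mk$, such that $x_0\,w(b)\,t\,y$ is a Steinberg element and $\chi(x_0\,w(b)\,t\,y)=b$ for all $b$.
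\end{lemma}

\begin{proof}
Let $V=U[0,h-1]$. The simple roots of the Borel subgroup $TV$ are $\Phi_0\cup\Phi_{h-1}$ and their opposites are $\Phi_h\cup\Phi_{-1}$. The product of the reflections in $\Phi_0$ is $\sigma_2$, and that of the reflections in $\Phi_{h-1}=\sigma_2\Phi_1$ is $\sigma_2\sigma_1\sigma_2$. The elements $y$ and $x_0$ lie in the corresponding Bruhat cells of $TV$. The lengths add and the product is $c$, so
$$
t\,y\,x_0=v_1\,n'\,v_2
$$
with $v_1,v_2\in V(\mk)$ and $n'$ a rational representative of $c$.

The subgroup $U[1,h-2]$ is normal in $V$, with quotient $U_0\times U_{h-1}$. If $g=g_0g_1$ with $g_0\in U_0(\mk)$ and $g_1\in U_{h-3}(\mk)$, the image of $g^{-1}n'gn'^{-1}$ in the quotient is $(g_0^{-1},n'g_1n'^{-1})$. Choose $g$ so that this is also the image of $v_2v_1$. For $b\in Q$ let $s(b)\in S$ be defined by $\chi(s(b)n')=b$, and set
$$
w(b)=v_2^{-1}\,g^{-1}\,s(b)\,(n'gn'^{-1})\,v_1^{-1}.
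$$
Since $S\subset U[1,h-2]$, we have $w(b)\in U[1,h-2]$. Moreover
$$
(v_2x_0^{-1})\,x_0\,w(b)\,t\,y\,(v_2x_0^{-1})^{-1}=v_2\,w(b)\,v_1\,n'=g^{-1}\,s(b)\,n'\,g,
$$
and we conclude by Lemma \ref{lem:sections}.
\end{proof}

\begin{theorem}\label{teo:even}
Assume that $h$ is even and $h\geq6$. There are morphisms $X,Y:Q^3\to G$, defined over $\mk$, such that $\chi^{(3)}\circ(X,Y)$ is the identity. Moreover $X$, $Y$ and $XY$ are Steinberg elements of $G(\mk[Q^3])$.
\end{theorem}

\begin{proof}
Fix $n$, choose $x_0$ and $y$ as in Lemma \ref{lem:third} and set $x=nx_0^{-1}n^{-1}\in U_1$. Take $t$ as in Proposition \ref{prp:two}, and then $w$ as in Lemma \ref{lem:third}. Let $(a_1,a_2,a_3)$ be the universal point of $Q^3$. Write $w(a_2)=w_1w_2$ with $w_1\in U[1,m]$ and $w_2\in U[m+1,h-2]$. For $e\in E$ set
$$
X=e\,n\,w_1^{-1}x_0^{-1},\qquad Y=x_0\,w_1w_2\,t\,y .
$$
Then $Y$ is a Steinberg element and $\chi(Y)=a_2$.

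We have $X=e\,(nw_1^{-1}n^{-1})\,x\,n$. Hence
$$
x^{-1}Xx=(x^{-1}ex)\,p\,n,\qquad\text{where}\quad p=x^{-1}(nw_1^{-1}n^{-1})x\,(nxn^{-1})\in N_1 .
$$
Set $q_0=t^{-1}w_2t$ and $y'=(nt)^{-1}y\,(nt)\in U_{h-2}$. We have $XY=e\,(nt)\,q_0\,y$. Conjugating by $y'q_0y$ we obtain
$$
q\,(yey^{-1})\,(nt),\qquad\text{where}\quad q=y'q_0\in U[m+1,h-2].
$$
The elements $p$ and $q$ depend only on $a_2$. By Lemmas \ref{lem:normal}(1) and \ref{lem:sections}, $X$ and $XY$ are Steinberg elements, conjugate respectively to
$$
\nu_n(x^{-1}ex\,p)\,n\qquad\text{and}\qquad\nu_{nt}(q\,yey^{-1})\,nt .
$$
Both $Sn$ and $Snt$ are mapped isomorphically onto $Q$ by $\chi$. So by Proposition \ref{prp:two} there is a unique $e\in E(\mk[Q^3])$ such that $\chi(X)=a_1$ and $\chi(XY)=a_3$.
\end{proof}

\section{The $SL(n)$ case}
In this section $G=SL(n)$ with $n\geq5$, and $\chi$ is the characteristic polynomial. The letters $x,y,z$ now denote indeterminates. If $X,Y\in SL(n)$ and $Z=XY$, the three characteristic polynomials are the restrictions of the ternary form
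$$
\det(xI+yX+zZ)
$$
to the lines $z=0$, $x=0$ and $y=0$. Thus a point of $Q^3$ is the same thing as a form of degree $n$, taken modulo $xyz$, in which $x^n$, $y^n$ and $z^n$ have coefficient $1$. We are going to give an affine space of matrices $xI+yX+zZ$ on which the determinant is an affine function.

Fix $\lambda\in\mk$, $\lambda\neq0,1$, and set $\ell=y+z$, $d=x+y$. Define
$$
\ell_2=y+\lambda z,\quad \ell_i=\ell\ \ (i\neq2),\qquad d_1=x+\lambda y,\quad d_i=d\ \ (i\neq1).
$$
Let $M_0$ be the $n\times n$ matrix with $d_1,\dots,d_n$ on the diagonal, $-\ell_1,\dots,-\ell_{n-1}$ immediately below it and zeros elsewhere. Let $M$ be obtained by adding to the entries $(i,j)$ of $M_0$ with $i\leq3\leq j$ arbitrary linear forms $m_{ij}$ in $y,z$. Then $M=xI+yX+zZ$ for two matrices $X$, $Z$.

The matrix $M$ is in Hessenberg form, so the terms of its determinant correspond to the partitions of $\{1,\dots,n\}$ into intervals. Only the interval containing $3$ can have more than one element. Hence
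\begin{equation}\label{eq:det}
\det M=d_1\cdots d_n+\sum_{i\leq3\leq j}m_{ij}\;d_1\cdots d_{i-1}\;\ell_i\cdots\ell_{j-1}\;d_{j+1}\cdots d_n .
\end{equation}
The sum runs through the space $\langle y,z\rangle V_1V_2$, where
$$
V_1=\langle\ell_1\ell_2,\ d_1\ell_2,\ d_1d_2\rangle,\qquad V_2=\Sym^{n-3}J,\qquad J=\langle\ell,d\rangle,
$$
and a product of spaces of forms means the span of the products.

\begin{proposition}\label{prp:forms}
Every form of degree $n$ in which $x^n$ does not appear is congruent modulo $xyz$ to an element of $\langle y,z\rangle V_1V_2$.
\end{proposition}

\begin{proof}
On each of the lines $z=0$ and $y=0$, the spaces $V_1$ and $V_2$ restrict to all the binary forms of degrees $2$ and $n-3$. Subtracting an element of $yV_1V_2$ and one of $zV_1V_2$, we may therefore assume that our form is divisible by $yz$.

Set $J_i=\langle\ell_i,d_i\rangle$ for $i=1,2$. Since $\lambda\neq1$ we have $J_i\neq J$, and so $z\in J_i+J$. As $\ell\in J_1\cap J$ and $d\in J_2\cap J$, it follows that $z\ell\in J_1J$ and $zd\in J_2J$. Now $V_1=\ell_2J_1+d_1J_2$, hence
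$$
yV_1V_2\supset yz\,\langle\ell_2\ell,\ d_1d\rangle\,\Sym^{n-4}J .
$$
On the line $x=0$ the space $J$ restricts to $\langle y,z\rangle$, and the two quadratic forms restrict to $(y+\lambda z)(y+z)$ and $\lambda y^2$. These have no common zero, so they generate all the binary forms of degree at least $3$. Since $n-2\geq3$, the claim follows.
\end{proof}

\begin{theorem}\label{teo:SL}
The conclusion of Theorem \ref{teo:even} holds for $G=SL(n)$, $n\geq5$. The entries of $X$ and of $XY$ can be taken to be polynomials of degree at most one on $Q^3$.
\end{theorem}

\begin{proof}
By \eqref{eq:det} and Proposition \ref{prp:forms}, we can choose the $m_{ij}$ as affine functions on $Q^3$ so that $\det M$ is the given form modulo $xyz$. The coefficients of $y^n$ and $z^n$ show that $\det X=\det Z=1$. Setting $Y=X^{-1}Z$ we obtain a section of $\chi^{(3)}$.

Let $A$ be one of $X$, $Y$, $Z$, let $f$ be its characteristic polynomial and set $R=\mk[Q^3]$. The map $\chi\circ A$ is a projection $Q^3\to Q$, so $A$ is everywhere regular by Theorem \ref{teo:St}. Hence $A$ has a cyclic vector locally on $Q^3$, and $R^n$ is an invertible module over $R[\tau]/(f)$. In this ring $\tau$ is a unit and the equation $f(\tau)=0$ can be solved for the coefficient of $\tau$. So the ring is a localization of a polynomial ring and our module is free. This means that $A$ is conjugate under $GL(n,R)$ to the companion matrix of $f$. The same argument applies to $St(\chi(A))$, so $A$ is a Steinberg element.
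\end{proof}

\begin{remark}
The surjectivity in Proposition \ref{prp:forms} can be checked on residue fields, so it holds over any ring in which $\lambda$ and $1-\lambda$ are units. Taking $\lambda=-1$, we see that for $SL(n)$, $n\geq5$, the map $\chi^{(3)}$ has a section over $\mathbb Z[1/2]$.
\end{remark}

\section{Products of regular classes and surface groups}
We now assume only that $h\geq5$. Then one of Theorems \ref{teo:even} and \ref{teo:SL} applies to $G$. Let $R$ be a commutative $\mk$-algebra.

\begin{corollary}\label{cor:product}
Let $a_1,a_2\in Q(R)$. Every Steinberg element $Z\in G(R)$ is a product $XY$ of Steinberg elements of $G(R)$ with $\chi(X)=a_1$ and $\chi(Y)=a_2$.
\end{corollary}

\begin{proof}
Evaluate the section at $(a_1,a_2,\chi(Z))$ and conjugate by a suitable element of $G_\ad(R)$.
\end{proof}

A pair $(X,Y)$ is a representation of the fundamental group of a pair of pants. Since all three boundary values of our section are Steinberg elements, these representations can be glued. Let $\Sigma$ be a compact connected oriented surface with a decomposition into pairs of pants. Let $\gamma_1,\dots,\gamma_l$ be the curves of the decomposition together with the boundary components, oriented in any way.

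\begin{corollary}\label{cor:surface}
For all $a_1,\dots,a_l\in Q(R)$ there is a homomorphism $\rho:\pi_1(\Sigma)\to G_\ad(R)$ such that $\rho(\gamma_i)$ is conjugate to the image of $St(a_i)$ for every $i$. If $\Sigma$ has genus zero, there is a homomorphism $\rho:\pi_1(\Sigma)\to G(R)$ such that each $\rho(\gamma_i)$ is a Steinberg element and $\chi(\rho(\gamma_i))=a_i$.
\end{corollary}

\begin{proof}
The fundamental group of a pair of pants is generated by three boundary loops whose product is $1$. Each of them is freely homotopic to some $\gamma_i^{\pm1}$. By Lemma \ref{lem:sections} and Corollary \ref{cor:product}, this group has a representation in $G(R)$ which sends each of these loops to a $G_\ad(R)$-conjugate of the corresponding $St(a_i)^{\pm1}$.

The group $\pi_1(\Sigma)$ is obtained from the groups of the pants by amalgamated products, along a spanning tree of the dual graph, followed by HNN extensions. For an amalgamated product we conjugate the representation of the new factor so that the two values on the common curve agree. For an HNN extension we send the stable letter to an element of $G_\ad(R)$ which conjugates one value to the other. In genus zero only the first operation occurs.
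\end{proof}

Each fibre of $\chi$ contains exactly one regular geometric conjugacy class \cite{St65}. Taking $R=\mk$ and for $\Sigma$ a sphere with $s$ holes, we obtain the answer to the question of the Introduction.

\begin{corollary}
Let $s\geq3$ and let $C_1,\dots,C_s$ be the regular conjugacy classes of $G$ lying over any $s$ points of $Q(\mk)$. There exist $X_i\in C_i\cap G(\mk)$ such that $X_1\cdots X_s=1$.
\end{corollary}

Finally, let $G$ be a simply connected simple Chevalley group over $\mathbb Z$ with $h\geq5$. The section over $\mathbb Q$ and the conjugating elements involve only finitely many denominators. So there is an integer $D>0$, depending only on $G$, such that Corollaries \ref{cor:product} and \ref{cor:surface} hold for every commutative ring $R$ in which $D$ is invertible, for all surfaces and all choices of the classes.

\end{document}
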